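\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{H.\!\!}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}

\title{Exact simulation in finite expected time of multi-dimensional McKean--Vlasov equations with discontinuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
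We prove that McKean--Vlasov stochastic differential equations (SDEs) with a bounded measurable drift and a uniformly elliptic, H\"older continuous diffusion matrix can be simulated exactly, in any dimension and at finite expected cost. Both coefficients may depend on the law of the solution through interaction kernels, and the drift kernel may be discontinuous in all of its arguments. The algorithm uses only point values of the kernels and samples of the initial law. It has neither a time-discretisation error nor a particle error. For classical multi-dimensional SDEs, the result settles the problem of exact simulation in finite expected time left open by Blanchet and Zhang. We also show that ellipticity cannot be omitted, and that Lipschitz dependence on the measure is not sufficient.
\end{abstract}

\section{Introduction}

This article is about sampling, without any error, from the solution of a McKean--Vlasov SDE with discontinuous drift. We construct an algorithm whose output has precisely the law of the solution and whose expected running time is finite.

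The equations have the form
\begin{equation}\label{eq:MV}
\dd X_t=b(t,X_t,\mu_t)\,\dd t+\sigma(t,X_t,\mu_t)\,\dd W_t,\qquad \mu_t=\mathcal{L}_{X_t},
\end{equation}
where $X$ takes values in $\RR^d$, $W$ is a $d$-dimensional Brownian motion and the initial law $\mu_0$ is given. The model case, which goes back to McKean \cite{McK}, is
\begin{equation}\label{eq:McK}
b(t,x,\mu)=\int B(t,x,y)\,\mu(\dd y),\qquad \sigma(t,x,\mu)=\int S(t,x,y)\,\mu(\dd y).
\end{equation}
We require $B$ to be bounded and measurable, $S$ to be bounded and H\"older continuous in $(x,y)$, and $\sigma\sigma^\top$ to be uniformly elliptic. Discontinuous kernels occur, for instance, in the probabilistic form of the Burgers equation \cite{BT} and in networks of neurons \cite{FPZ}.

The usual numerical method for \eqref{eq:MV} replaces $\mu_t$ by the empirical measure of $N$ particles and then applies the Euler--Maruyama scheme with step size $h$. Leobacher, Reisinger and Stockinger \cite{LRS} analysed this method for one-dimensional equations whose drift jumps at one point. They obtained a root-mean-square error of order $h^{1/9}+N^{-1/4}$, and of order $h^{1/2}+N^{-1/4}$ after a transformation that removes the jump. Their article is the starting point of ours. For bounded measurable drift kernels, the convergence of the scheme was studied in \cite{Zh}, and the optimal particle rate $N^{-1/2}$ was proved in \cite{HRZ}. For classical multi-dimensional SDEs with discontinuous drift, every order below $1/2$ in time is available \cite{DGL,MRY}. Distributional drifts are treated in \cite{CIP}. For regular coefficients, multilevel methods \cite{HT,HKN} bring the cost of computing an expectation to accuracy $\epsilon$ close to $\epsilon^{-2}$. All of these methods sample from an approximation of the law.

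Exact simulation of classical SDEs was initiated by Beskos and Roberts \cite{BR}, and extended to scalar equations with discontinuous drift in \cite{EM,DMR}. These algorithms need a change of variables that makes the noise additive and the drift a gradient. Such a change of variables generally does not exist when $d\ge2$. Blanchet and Zhang \cite{BZ} gave the first exact algorithm for general multi-dimensional elliptic SDEs with smooth coefficients. It terminates almost surely, but its expected running time is infinite, and they left open whether this can be avoided. The unbiased methods of \cite{BKH,AKH,HTT,RG} estimate expectations by means of signed weights and do not produce samples.

For McKean--Vlasov diffusions there is a further obstacle: the coefficients cannot even be evaluated, since they depend on the unknown law. For nonlinear jump processes of Boltzmann type, this is overcome by Wild's expansion in finite collision trees \cite{Wild}. A diffusion, in contrast, interacts with its law at every instant. We know of no earlier general exact algorithm for \eqref{eq:MV}, even for smooth kernels.

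Our main result is Theorem \ref{TH:MAIN}. For a class of coefficients that contains \eqref{eq:McK}, it gives exact samples of $(X_{t_1},\dots,X_{t_n})$, with $t_j\le T$, at expected cost at most $Ce^{CT}n$. The constant is uniform over this class and over all initial laws. For classical SDEs the cost is at most $C(n+T)$. No assumption is made on the number or the geometry of the discontinuities of the drift.

The plan of combining rejection sampling, an unbiased density estimate and a Bernoulli factory is taken from \cite{BZ}. Our density estimate is a randomised parametrix series, as in \cite{BKH,AKH}. The new ingredients are two recursions.
\begin{itemize}
\item A signed density estimate is hard to use in the tails, where it involves large cancellations. We use it only for increments of moderate size. A large increment is bisected by the Chapman--Kolmogorov equation, and the constant lost in this step is recovered by a linear Bernoulli factory. Bisection roughly halves the squared normalised increment, so the cost grows only polynomially in the tails.
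\item Whenever the algorithm needs information on the law, it calls itself. On a short time interval we arrange that these calls form a subcritical branching process. For the diffusion coefficient this requires a control variate, together with estimators of Gaussian densities whose covariance is unknown.
\end{itemize}
The second recursion also yields existence and uniqueness in law. For kernels such as \eqref{eq:McK}, well-posedness is already known \cite{CF}.

Section \ref{sec:Prelim} contains the tools. Section \ref{sec:Frozen} treats SDEs whose coefficients are known only through random estimates. Section \ref{sec:MV} states the assumptions on \eqref{eq:MV} and proves the main result. Section \ref{sec:Ill} gives examples and two impossibility results.

\section{Preliminaries}\label{sec:Prelim}

Throughout, we fix the dimension $d$ and numbers $K\ge1$ and $\gamma\in(0,1]$, and we put
\[
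\beta:=\gamma/2,\qquad \Lambda:=8K.
\]
Unless stated otherwise, constants depend only on $d$, $K$ and $\gamma$. The value of $C$ may differ between occurrences.

\subsection{Notions and notation}

\begin{itemize}
\item We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $A:A'=\operatorname{tr}(A^\top A')$. Symmetric matrices are ordered as quadratic forms.
\item The centred Gaussian density with covariance $\Sigma$ is $\varphi_\Sigma$, and $\Gamma_h:=\varphi_{\Lambda hI}$.
\item An \emph{algorithm} is a randomised program in the real-number model. Arithmetic operations, comparisons, elementary functions and draws of a uniform random variable have unit cost. The program may use constants that depend on $d$, $K$ and $\gamma$. Every call to a subroutine uses fresh randomness.
\item An \emph{$r$-coin} is a Bernoulli variable with mean $r$. An \emph{estimator} of $z$ is a random variable with mean $z$.
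\item We use Wald's inequality without further mention. If each call to a subroutine has expected cost at most $c$, conditionally on all that precedes it, then the expected total cost of the calls is at most $c$ times their expected number.
\end{itemize}

\subsection{Properties of coins and estimators}

An algorithm that turns $q$-coins into an $f(q)$-coin, without knowing $q$, is called a Bernoulli factory \cite{KO,NP}. We need only the following case of the main result of Huber \cite{Hub}.

\begin{lemma}\label{lem:factory}
Let $M>1$. There is an algorithm which produces an $Mq$-coin from independent $q$-coins, for every $q\in[0,1/(2M)]$. It uses at most $19M$ coins on average, and a bounded number of other operations per coin.
\end{lemma}

This allows us to reduce the range of an estimator without changing its mean. For scalars, facts of this kind are well known \cite{NP}.

\begin{lemma}\label{lem:range}
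Let $M\ge1$, $\tau\in(0,1]$ and $l\le u$, with $|lI|\le M$. Let $Z$ be a random symmetric matrix, or a real random variable, such that $|Z|\le M$ and $lI\le\EE Z\le uI$. From independent copies of $Z$ one can produce an estimator $Z'$ of $\EE Z$ with
\[
(l-\tau)I\le Z'\le(u+\tau)I.
\]
The expected number of copies and of other operations is bounded in terms of $M$, $\tau$ and the dimension.
\end{lemma}

\begin{proof}
Put $\eta=\tau/(4M)$. Let $\bar Z$ be the average of $n=\lceil 8M^2/(\eta\tau^2)\rceil$ copies, and let $E$ be the event that $(l-\tau/2)I\le\bar Z\le(u+\tau/2)I$ fails. This event can be tested using principal minors. By Chebyshev's inequality, $\PP(E)\le\eta/2$.

Draw one average and set $Z''=\bar Z\ind_{E^c}+lI\,\ind_E$. From further averages, produce a $\PP(E)/\eta$-coin $\chi$ by Lemma \ref{lem:factory}. If $\chi=1$, draw averages until $E$ occurs, and call the last one $\tilde Z$. Return
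\[
Z'=Z''+\eta\chi(\tilde Z-lI).
\]
The last term has norm at most $2M\eta=\tau/2$ and mean $\EE[(\bar Z-lI)\ind_E]$. This gives both properties of $Z'$. The expected number of averages is at most $1+19/\eta+1/\eta$.
\end{proof}

The next lemma justifies both of our recursions.

\begin{lemma}\label{lem:rec}
Let $r:\mathcal I\to[0,1]$ and $w:\mathcal I\to[1,\infty)$ be functions on a set of inputs. Consider a procedure which, on input $\iota$, may request $r(\iota')$-coins for adaptively chosen inputs $\iota'$. Give such a request the weight $w(\iota')$. Suppose that, when all requests are answered correctly,
\begin{enumerate}[(i)]
\item the procedure returns an $r(\iota)$-coin;
\item the expected total weight of its requests is at most $w(\iota)/2$;
\item its expected cost, apart from answering requests, is at most $cw(\iota)$.
\end{enumerate}
If the requests are answered by recursive calls to the procedure, then it terminates almost surely and returns an $r(\iota)$-coin, at expected cost at most $2cw(\iota)$.
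\end{lemma}

\begin{proof}
Let version $n$ be the recursion in which the requests at depth $n$ are answered by ideal coins. By induction, all answers in version $n$ have the correct law, and the expected weight of the requests at depth $k\le n$ is at most $2^{-k}w(\iota)$. Its expected cost is therefore at most $2cw(\iota)$.

With the same random numbers, the full recursion coincides with version $n$ unless the latter makes a request at depth $n$. This has probability at most $2^{-n}w(\iota)$. Let $n\to\infty$, using monotone convergence for the cost.
\end{proof}

Finally, we estimate a Gaussian density when only estimators of its covariance are available. The construction applies the Poisson estimator (see \cite{BPRF}) to the Fourier transform.

\begin{lemma}\label{lem:gauss}
There is a constant $C_1\ge1$ with the following property. Let $\hat A$ be a random symmetric matrix with $(2K)^{-1}I\le\hat A\le2KI$, and let $\bar A=\EE\hat A$. For $h>0$, $z\in\RR^d$ and $k\in\{0,1,2\}$, one can produce from independent copies of $\hat A$ an estimator $\hat G_k$ of $\nabla^k\varphi_{h\bar A}(z)$ such that
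\begin{equation}\label{eq:gauss}
|\hat G_k|\le\frac{C_1h^{-k/2}}{1+|z|/\sqrt h}\,\Gamma_h(z).
\end{equation}
The expected number of copies and of other operations is at most $C(1+|z|^2/h)$. In particular, $\nabla^k\varphi_{h\bar A}(z)$ itself satisfies \eqref{eq:gauss}.
\end{lemma}

\begin{proof}
By scaling we may take $h=1$. Put $\omega=z/(4K)$, and $\zeta=\xi+\ii\omega$ for $\xi\in\RR^d$. Fourier inversion and a shift of the contour give
\[
\nabla^k\varphi_{\bar A}(z)=(2\pi)^{-d}\int_{\RR^d}(\ii\zeta)^{\otimes k}\exp\Big(\ii\zeta^\top z-K\zeta^\top\zeta+\tfrac12\zeta^\top(2KI-\bar A)\zeta\Big)\,\dd\xi .
\]
Draw $\xi$ with density $\varphi_{4KI}$ and put $\lambda=(K-\frac1{4K})(|\xi|^2+|\omega|^2)$. Draw a Poisson variable $n$ with mean $\lambda$, and copies $\hat A_1,\dots,\hat A_n$. Define
\[
\hat G_k=\operatorname{Re}\bigg[\frac{(\ii\zeta)^{\otimes k}\exp(\ii\zeta^\top z-K\zeta^\top\zeta+\lambda)}{(2\pi)^d\varphi_{4KI}(\xi)}\prod_{j=1}^n\frac{\zeta^\top(2KI-\hat A_j)\zeta}{2\lambda}\bigg].
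\]
Given $\xi$, the product has mean $\exp(-\lambda+\frac12\zeta^\top(2KI-\bar A)\zeta)$, so $\hat G_k$ has the required mean.

Each factor of the product has modulus at most one. The real part of the exponent is
\[
-\omega^\top z-K(|\xi|^2-|\omega|^2)+\lambda\le-\omega^\top z+2K|\omega|^2-\frac{|\xi|^2}{4K}=-\frac{|z|^2}{8K}-\frac{|\xi|^2}{4K}.
\]
Hence $|\hat G_k|\le C(1+|z|^2)e^{-|z|^2/(8K)}$. Since $\Gamma_1(z)$ is proportional to $e^{-|z|^2/(16K)}$, this implies \eqref{eq:gauss}. The cost bound follows from $\EE n\le C(1+|z|^2)$.
\end{proof}

\subsection{Properties of the transition density}

We now consider a classical SDE with drift $\bar b$ and diffusion matrix $\bar a$.

\begin{Assumption}\label{H1}
The functions $\bar b(t,x)$ and $\bar a(t,x)$ are measurable, $\bar a$ is symmetric, and
\[
|\bar b|\le K,\qquad K^{-1}I\le\bar a\le KI,\qquad|\bar a(t,x)-\bar a(t,x')|\le K|x-x'|^\gamma .
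\]
\end{Assumption}

Under (H.\ref{H1}), the martingale problem for $\frac12\bar a:\nabla^2+\bar b\cdot\nabla$ is well posed, and its solution is a Markov process \cite[Theorem 7.2.1]{SV}. For $s<t$, put $\Sigma=\int_s^t\bar a(u,y)\,\dd u$ and
\begin{align*}
Z(s,x;t,y)&:=\varphi_\Sigma(y-x),\\
H(s,x;t,y)&:=\tfrac12\big(\bar a(s,x)-\bar a(s,y)\big):\nabla^2\varphi_\Sigma(y-x)-\bar b(s,x)\cdot\nabla\varphi_\Sigma(y-x).
\end{align*}
Write $(f\otimes g)(s,x;t,y)=\int_s^t\int f(s,x;u,z)g(u,z;t,y)\,\dd z\,\dd u$. The following is the classical parametrix expansion (see \cite{Fr,MPZ}). A proof under our assumptions is given in Appendix \ref{app}.

\begin{lemma}\label{lem:par}
Assume (H.\ref{H1}). There is $\delta_1\in(0,1]$ such that, for $h=t-s\le\delta_1$, the series $p=\sum_{n\ge0}Z\otimes H^{\otimes n}$ converges absolutely and is a transition density. It satisfies the Chapman--Kolmogorov equation at every point, and
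\begin{equation}\label{eq:par}
0\le p(s,x;t,y)\le2C_1\Gamma_h(y-x),\qquad|p-Z|(s,x;t,y)\le Ch^\beta\,\Gamma_h(y-x).
\end{equation}
\end{lemma}

Put $C_*:=4C_1$. For an input $\iota=(s,x;t,y)$ with $0<t-s\le\delta_1$, define
\[
r(\iota):=\frac{p(\iota)}{C_*\Gamma_{t-s}(y-x)}\in[0,\tfrac12],\qquad\rho(\iota):=\frac{|y-x|^2}{\Lambda(t-s)} .
\]
Coins with mean $r(\iota)$ suffice for exact simulation. Propose $y$ with density $\Gamma_{t-s}(\cdot-x)$ and accept it if an $r(s,x;t,y)$-coin equals one. Each trial succeeds with probability $1/C_*$, and the accepted point has density $p(s,x;t,\cdot)$.

For $s<u<t$, let $z$ be drawn from the Gaussian bridge density
\begin{equation}\label{eq:bridge}
z\mapsto\frac{\Gamma_{u-s}(z-x)\,\Gamma_{t-u}(y-z)}{\Gamma_{t-s}(y-x)},
\end{equation}
and put $\iota_1=(s,x;u,z)$ and $\iota_2=(u,z;t,y)$. The Chapman--Kolmogorov equation becomes
\begin{equation}\label{eq:CK}
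r(\iota)=C_*\,\EE[r(\iota_1)r(\iota_2)].
\end{equation}
With $\vartheta=(u-s)/(t-s)$, $v=(y-x)/\sqrt{\Lambda(t-s)}$ and a standard normal vector $G$, we have $|v|^2=\rho(\iota)$ and
\begin{equation}\label{eq:rho}
\rho(\iota_1)=\big|\sqrt\vartheta\,v+\sqrt{1-\vartheta}\,G\big|^2,\qquad\rho(\iota_2)=\big|\sqrt{1-\vartheta}\,v-\sqrt\vartheta\,G\big|^2 .
\end{equation}

\section{Exact simulation with a frozen law}\label{sec:Frozen}

In this section we construct $r(\iota)$-coins for inputs with $0\le s<t\le\delta$, where $\delta\le\delta_1$. We put
\[
\varepsilon:=\delta^{\beta/2}.
\]
The coefficients are accessed only through the following three subroutines, whose calls we name \emph{queries}.

\begin{Assumption}\label{H2}
Assumption (H.\ref{H1}) holds, and for $t\in(0,\delta]$ and $x,x'\in\RR^d$ we can draw
\begin{enumerate}[(1)]
\item an estimator $\hat b(t,x)$ of $\bar b(t,x)$ with $|\hat b|\le K/\varepsilon$;
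\item an estimator $\hat D(t,x,x')$ of $\bar a(t,x)-\bar a(t,x')$ with $|\hat D|\le K|x-x'|^\gamma/\varepsilon$;
\item a symmetric estimator $\hat a(t,x)$ of $\bar a(t,x)$ with $|\hat a|\le2K$.
\end{enumerate}
\end{Assumption}

A query has unit cost in this section. The factors $1/\varepsilon$ will later allow a query to consult the unknown law with probability only $\varepsilon$. It is essential that the cost bounds below do not depend on $\delta$.

\subsection{Moderate increments}

\begin{lemma}\label{lem:signed}
There is $\delta_2\in(0,\delta_1]$ such that, if (H.\ref{H2}) holds with $\delta\le\delta_2$, one can produce an estimator $\hat r$ of $r(\iota)$ with $|\hat r|\le1/2$, at expected cost at most $C(1+\rho(\iota))$.
\end{lemma}

\begin{proof}
We first estimate $Z(\iota)$ and $H(\iota)$. Let $h=t-s$. If $U$ is uniform on $(s,t)$, then $\hat a(U,y)$ is an estimator of $\Sigma/h$. Lemma \ref{lem:range} turns it into an estimator lying between $(2K)^{-1}I$ and $2KI$. Lemma \ref{lem:gauss} then gives estimators $\hat G_k$ of $\nabla^k\varphi_\Sigma(y-x)$. Using independent factors, put
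\[
\hat Z=\hat G_0,\qquad\hat H=\tfrac12\hat D(s,x,y):\hat G_2-\hat b(s,x)\cdot\hat G_1,
\]
where $\hat H$ is needed only for $s>0$. These are estimators of $Z(\iota)$ and $H(\iota)$, with expected cost at most $C(1+\rho(\iota))$. By \eqref{eq:gauss}, and since $\beta\le1/2$ and $h\le1$,
\begin{equation}\label{eq:ZH}
|\hat Z|\le C_1\Gamma_h(y-x),\qquad|\hat H|\le C\varepsilon^{-1}h^{\beta-1}\Gamma_h(y-x).
\end{equation}

We now randomise the series for $p$. Draw $n\ge0$ with probability $2^{-n-1}$. Starting from $t_0=t$, draw $t_j\in(s,t_{j-1})$ with density
\[
\beta(t_{j-1}-t_j)^{\beta-1}(t_{j-1}-s)^{-\beta},\qquad j=1,\dots,n.
\]
Let $y_0=y$, and let $y_1,\dots,y_n$ be the values at $t_1,\dots,t_n$ of a Brownian bridge with variance parameter $\Lambda$ from $(s,x)$ to $(t,y)$. With conditionally independent estimators, define
\[
\hat r=\frac{2^{n+1}}{C_*}\,\frac{\hat Z(s,x;t_n,y_n)}{\Gamma_{t_n-s}(y_n-x)}\prod_{j=1}^n\frac{(t_{j-1}-s)^\beta(t_{j-1}-t_j)^{1-\beta}}{\beta}\,\frac{\hat H(t_j,y_j;t_{j-1},y_{j-1})}{\Gamma_{t_{j-1}-t_j}(y_{j-1}-y_j)} .
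\]
The joint density of $y_1,\dots,y_n$ is the product of the Gaussian denominators, divided by $\Gamma_h(y-x)$. Hence the event $\{n=k\}$ contributes $(Z\otimes H^{\otimes k})(\iota)/(C_*\Gamma_h(y-x))$ to the mean of $\hat r$.

By \eqref{eq:ZH}, each factor of the product is bounded by $C\delta^\beta/\varepsilon=C\delta^{\beta/2}$. Choose $\delta_2$ so that this is at most $1/2$. Then $|\hat r|\le2C_1/C_*=1/2$, and $\EE\hat r=r(\iota)$.

Given $n$ and the times, each of the $n+1$ increments of the bridge has a value of $\rho$ with mean at most $\rho(\iota)+d$; compare \eqref{eq:rho}. As $\EE n=1$, the cost bound follows.
\end{proof}

\begin{lemma}\label{lem:near}
For every $R>0$ there are $\delta(R)>0$ and $C(R)<\infty$ such that, if (H.\ref{H2}) holds with $\delta\le\delta(R)$, one can produce an $r(\iota)$-coin at expected cost at most $C(R)$ whenever $\rho(\iota)\le R$.
\end{lemma}

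\begin{proof}
By ellipticity, the ratio $Z(\iota)/\Gamma_{t-s}(y-x)$ has a positive lower bound on $\{\rho\le R\}$ that depends only on $R$, $d$ and $K$. By \eqref{eq:par}, there are therefore $c(R)\in(0,1/2]$ and $\delta(R)\le\delta_2$ such that $c(R)\le r(\iota)\le1/2$ on this set. Lemma \ref{lem:range}, with $\tau=c(R)$, turns $\hat r$ into an estimator with values in $[0,1]$. Compare this estimator with an independent uniform variable.
\end{proof}

\subsection{Large increments}

The lower bound $c(R)$ is exponentially small in $R$, so Lemma \ref{lem:near} does not give a cost that we could integrate against the proposal density. The next result replaces its cost bound by a polynomial.

\begin{proposition}\label{prop:coin}
There are constants $\kappa\ge1$, $\delta_3>0$ and $C_2$ with the following property. Put
\[
w(\iota):=(1+\rho(\iota))^\kappa .
\]
If (H.\ref{H2}) holds with $\delta\le\delta_3$, one can produce an $r(\iota)$-coin for every input $\iota$, at expected cost at most $C_2w(\iota)$. The algorithm depends on the coefficients only through the answers to its queries.
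\end{proposition}

\begin{proof}
Choose $\kappa\ge1$ such that $38C_*2^{-\kappa}\le1/4$. For a standard normal vector $G$, dominated convergence gives
\[
\lim_{|v|\to\infty}\frac{\EE(1+\frac12|v+G|^2)^\kappa}{(1+|v|^2)^\kappa}=2^{-\kappa}.
\]
We may thus fix $R$ such that
\begin{equation}\label{eq:sub}
38C_*\,\EE\big(1+\tfrac12|v+G|^2\big)^\kappa\le\tfrac12(1+|v|^2)^\kappa\qquad\text{for }|v|^2>R.
\end{equation}
Put $\delta_3=\delta(R)$ and consider the following procedure.
\begin{itemize}
\item If $\rho(\iota)\le R$, use Lemma \ref{lem:near}.
\item If $\rho(\iota)>R$, apply Lemma \ref{lem:factory} with $M=C_*$. To generate each of its input coins, draw a new point $z$ from \eqref{eq:bridge} with $u=(s+t)/2$, request an $r(\iota_1)$-coin and an $r(\iota_2)$-coin, and multiply them.
\end{itemize}
In the second case, \eqref{eq:CK} shows that the input coins have mean $r(\iota)/C_*\le1/(2C_*)$. So Lemma \ref{lem:factory} applies and returns an $r(\iota)$-coin. It uses at most $19C_*$ input coins on average, each of which makes two requests. By \eqref{eq:rho} with $\vartheta=1/2$ and by \eqref{eq:sub}, the expected total weight of the requests is at most $w(\iota)/2$.

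In both cases, the expected cost apart from the requests is bounded by a constant. Lemma \ref{lem:rec} completes the proof.
\end{proof}

\section{Well-posedness and exact simulation of McKean--Vlasov SDEs}\label{sec:MV}

We return to \eqref{eq:MV}, with measurable coefficients, and write $a=\sigma\sigma^\top$.

\begin{definition}
A \emph{kernel representation} of a coefficient $c(t,x,\mu)$ consists of a probability space $(\Theta,\pi)$, a measurable function $m:\Theta\to\{0,1,2,\dots\}$ and jointly measurable kernels $c_\theta$ such that
\[
c(t,x,\mu)=\int_\Theta\int c_\theta(t,x,y_1,\dots,y_{m(\theta)})\,\mu(\dd y_1)\cdots\mu(\dd y_{m(\theta)})\,\pi(\dd\theta)
\]
for all $t\ge0$, $x\in\RR^d$ and probability measures $\mu$ on $\RR^d$, with $|c_\theta|\le K$ and $\int m\,\dd\pi\le K$.
\end{definition}

In other words, $c(t,x,\mu)$ has a bounded estimator which uses a random number of samples from $\mu$, with finite mean.

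\begin{Assumption}\label{H3}
\begin{enumerate}[(1)]
\item The drift $b$ has a kernel representation, with kernels $B_\theta$.
\item We have $K^{-1}I\le a\le KI$. Moreover, $a$ has a kernel representation, possibly with a different $\pi$ and $m$, whose kernels $A_\theta$ are symmetric and satisfy
\[
|A_\theta(t,x,y)-A_\theta(t,x',y')|\le K|x-x'|^\gamma+\frac K{m(\theta)}\sum_{j=1}^{m(\theta)}|y_j-y_j'|^\gamma .
\]
The last term is absent if $m(\theta)=0$.
\end{enumerate}
\end{Assumption}

The model \eqref{eq:McK} satisfies (H.\ref{H3}). Take $m=1$ for the drift. For the diffusion, take $m=2$ and the symmetric part of $S(t,x,y_1)S(t,x,y_2)^\top$. A classical SDE satisfying (H.\ref{H1}) corresponds to $m=0$, after enlarging $K$.

An algorithm may now also draw a sample from $\mu_0$ or from $\pi$ at unit cost, and evaluate a kernel at cost $1+m(\theta)$. It has no other information on the equation.

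\subsection{A short time interval}

We work on $[0,\delta]$, with $\delta\le\delta_3$ and an arbitrary initial law $\nu$. In this subsection, a sample from $\nu$ has unit cost.

Let $\mathcal Q$ be the set of measurable functions $q:(0,\delta]\times\RR^d\times\RR^d\to[0,1/2]$ such that
\[
y\mapsto C_*\,q(t,x,y)\,\Gamma_t(y-x)
\]
is a probability density for all $t$ and $x$. It contains the constant $1/C_*$. By dominated convergence, it is complete for the metric
\[
\operatorname{dist}(q,q')=\sup_{t,x,y}\frac{|q(t,x,y)-q'(t,x,y)|}{w(0,x;t,y)} .
\]
Each $q\in\mathcal Q$ defines a flow of measures
\[
\nu^q_0=\nu,\qquad\nu^q_t(\dd y)=\Big(\int C_*\,q(t,x,y)\,\Gamma_t(y-x)\,\nu(\dd x)\Big)\dd y .
\]
The frozen coefficients $\bar b(t,x)=b(t,x,\nu_t^q)$ and $\bar a(t,x)=a(t,x,\nu^q_t)$ satisfy (H.\ref{H1}). Let $r^q$ be the corresponding function $r$, and define $\Phi:\mathcal Q\to\mathcal Q$ by
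\[
\Phi(q)(t,x,y):=r^q(0,x;t,y).
\]
A request for a $q(t,x,y)$-coin is given the weight $w(0,x;t,y)$.

\begin{lemma}\label{lem:queries}
Assume (H.\ref{H3}). There are constants $\delta_4>0$ and $C_3$ such that, for $\delta\le\delta_4$ and $q\in\mathcal Q$, the queries in (H.\ref{H2}) can be answered using samples from $\nu$ and requests for $q$-coins. For each query, the expected total weight of the requests is at most $C_3\varepsilon$, and the expected remaining cost is at most $C_3$. The procedures do not otherwise depend on $q$ or $\nu$.
\end{lemma}

\begin{proof}
To sample from $\nu^q_t$, draw $x$ from $\nu$, and propose points $y$ with density $\Gamma_t(\cdot-x)$ until a $q(t,x,y)$-coin equals one. The mean number of trials is $C_*$, and each has expected weight $\EE(1+|G|^2)^\kappa$. So the expected weight and cost are bounded by $C$.

\emph{Queries (1) and (2).} With probability $1-\varepsilon$, return zero. Otherwise draw $\theta$ and independent samples $Y=(Y_1,\dots,Y_m)$ from $\nu_t^q$, and return
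\[
\varepsilon^{-1}B_\theta(t,x,Y)\qquad\text{or}\qquad\varepsilon^{-1}\big(A_\theta(t,x,Y)-A_\theta(t,x',Y)\big),
\]
respectively. All the claims follow from (H.\ref{H3}).

\emph{Query (3).} Here a factor $1/\varepsilon$ is not allowed, so we use $a(t,x,\nu)$ as a control variate. We first construct a small estimator $\hat\Delta$ of $a(t,x,\nu^q_t)-a(t,x,\nu)$.

Draw $\theta$. If $m=0$, put $\hat\Delta=0$. Otherwise draw $j$ uniformly from $\{1,\dots,m\}$, and then independent samples $Y_1,\dots,Y_{j-1}$ from $\nu^q_t$ and $Y_j,\dots,Y_m$ from $\nu$. Draw $z$ with density $\Gamma_{2t}$ and request a $q(t,Y_j,Y_j+z)$-coin $\chi$. Let $Y'$ be the vector $Y$ with $Y_j$ replaced by $Y_j+z$, and put
\[
\hat\Delta=m\,C_*\,\chi\,\frac{\Gamma_t(z)}{\Gamma_{2t}(z)}\big(A_\theta(t,x,Y')-A_\theta(t,x,Y)\big).
\]
Given $\theta$ and $j$, the mean of $\hat\Delta/m$ equals
\[
\int A_\theta(t,x,\cdot)\,\dd\big((\nu_t^q)^{\otimes j}\otimes\nu^{\otimes(m-j)}\big)-\int A_\theta(t,x,\cdot)\,\dd\big((\nu_t^q)^{\otimes(j-1)}\otimes\nu^{\otimes(m-j+1)}\big).
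\]
The sum over $j$ telescopes, so $\hat\Delta$ has the required mean. Moreover,
\[
|\hat\Delta|\le C_*K\,2^{d/2}|z|^\gamma e^{-|z|^2/(4\Lambda t)}\le C\delta^\beta .
\]
The expected weight and cost of $\hat\Delta$ are at most $C$, because $\int m\,\dd\pi\le K$ and the last request has expected weight $\EE(1+2|G|^2)^\kappa$.

To answer the query, draw a new $\theta$ and independent samples $Y^0=(Y_1^0,\dots,Y^0_m)$ from $\nu$. Return $A_\theta(t,x,Y^0)$ with probability $1-\varepsilon$, and $A_\theta(t,x,Y^0)+\hat\Delta/\varepsilon$ with probability $\varepsilon$. The result has mean $\bar a(t,x)$. Its norm is at most $K+C\delta^{\beta/2}$, which is at most $2K$ for small $\delta$. Requests are made only when $\hat\Delta$ is computed, that is, with probability $\varepsilon$.
\end{proof}

From now on we fix $\delta\le\min(\delta_3,\delta_4)$ such that
\begin{equation}\label{eq:delta}
C_2C_3\,\varepsilon\le1/2 .
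\end{equation}

\begin{proposition}\label{prop:block}
Assume (H.\ref{H3}). Equation \eqref{eq:MV} with initial law $\nu$ has a weak solution on $[0,\delta]$, which is unique in law. Let $r$ be the function associated with its coefficients $b(t,x,\mu_t)$ and $a(t,x,\mu_t)$. For every input $\iota=(s,x;t,y)$ with $0\le s<t\le\delta$, one can produce an $r(\iota)$-coin at expected cost at most $Cw(\iota)$.
\end{proposition}

\begin{proof}
Combine Proposition \ref{prop:coin} with Lemma \ref{lem:queries}. This gives a single procedure $\mathcal A$ with the following property. For any $q\in\mathcal Q$, if its requests are answered by $q$-coins, then $\mathcal A$ returns an $r^q(\iota)$-coin. By \eqref{eq:delta}, the expected total weight of its requests is at most $w(\iota)/2$. Its expected remaining cost is at most $Cw(\iota)$.

\emph{The map $\Phi$ is a contraction.} Run $\mathcal A$ for $q$ and for $q'$ with the same random numbers, answering corresponding requests by means of the same uniform variable. The runs agree until a request receives two different answers. Given the past, this happens at a request of weight $w'$ with probability at most $\operatorname{dist}(q,q')\,w'$. Summing over the requests of the run for $q$, we obtain
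\[
|r^q(\iota)-r^{q'}(\iota)|\le\tfrac12\operatorname{dist}(q,q')\,w(\iota).
\]
Thus $\Phi$ has a unique fixed point $q^*$.

\emph{Existence and uniqueness.} The classical SDE with initial law $\nu$ and coefficients frozen at $\nu^{q^*}$ has marginals $\nu_t^{\Phi(q^*)}=\nu_t^{q^*}$. It therefore solves \eqref{eq:MV}.

Conversely, take any weak solution and freeze its own flow $(\mu_t)$ in the coefficients. By Lemma \ref{lem:par}, the function $q(t,x,y)=r(0,x;t,y)$ of the resulting SDE belongs to $\mathcal Q$, and $\mu_t=\nu^q_t$. Hence $\Phi(q)=q$, and so $q=q^*$. This determines the flow, and uniqueness for the frozen martingale problem determines the law of the solution.

\emph{Simulation.} For inputs with $s=0$, the procedure $\mathcal A$ produces $q^*$-coins from $q^*$-coins. By Lemma \ref{lem:rec}, its recursive version returns $q^*$-coins at expected cost at most $C$ times their weight. For a general input, run $\mathcal A$ and answer its requests by this recursive version.
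\end{proof}

\subsection{An arbitrary time horizon}

\begin{theorem}\label{TH:MAIN}
Assume (H.\ref{H3}), and let $\mu_0$ be any probability measure on $\RR^d$. Then \eqref{eq:MV} has a weak solution $X$ on $[0,\infty)$, which is unique in law. Furthermore, there are an algorithm and a constant $C=C(d,K,\gamma)$ with the following properties.
\begin{enumerate}[(i)]
\item Given $0\le t_1<\dots<t_n\le T$, the algorithm returns a random vector which has exactly the law of $(X_{t_1},\dots,X_{t_n})$. Its expected cost is at most $Ce^{CT}n$.
\item The sample can afterwards be extended, with the correct joint law, to further deterministic times in $[0,T]$, given in any order. Each additional time has expected cost at most $Ce^{CT}$, once it is located among the times already sampled.
\item For a classical SDE, that is, if $m\equiv0$ in both representations, these bounds improve to $C(n+T)$ and $C$, respectively.
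\end{enumerate}
\end{theorem}

\begin{proof}
Assumption (H.\ref{H3}) is invariant under time shifts, and $\delta$ does not depend on the initial law. We may therefore apply Proposition \ref{prop:block} successively on the blocks $[k\delta,(k+1)\delta]$, with $\nu=\mu_{k\delta}$. This proves existence and uniqueness.

Suppose that we can sample from $\mu_{k\delta}$ at expected cost $c_k$; for $k=0$ this holds with $c_0=1$. Whenever the algorithm of Proposition \ref{prop:block} needs a sample from $\nu$, we generate a new one in this way. An $r(\iota)$-coin in block $k$ then has expected cost at most $C(1+c_k)w(\iota)$.

The integral
\begin{equation}\label{eq:int}
\int w(s,x;t,y)\,\Gamma_{t-s}(y-x)\,\dd y=\EE(1+|G|^2)^\kappa
\end{equation}
is a finite constant. Hence the rejection method described after Lemma \ref{lem:par} samples $X_t$ given $X_s=x$, for $s<t$ in block $k$, at expected cost at most $C(1+c_k)$, uniformly in $x$. In particular, we can sample from $\mu_{(k+1)\delta}$ at expected cost
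\[
c_{k+1}\le c_k+C(1+c_k).
\]
It follows that $c_k\le Ce^{Ck}$.

The solution is a Markov process. We sample it successively at $t_1,\dots,t_n$ and at the end points of all blocks that meet $[0,T]$. This proves (i).

For (ii), let $u$ be a new time, and let $s<u<t$ be its neighbours among the times already sampled. They lie in one block, say block $k$. Write $x=X_s$, $y=X_t$ and $\iota=(s,x;t,y)$, and note that $r(\iota)>0$ almost surely. Propose $z$ from \eqref{eq:bridge}, and accept it if an $r(\iota_1)$-coin and an $r(\iota_2)$-coin both equal one. By \eqref{eq:CK}, each trial succeeds with probability $r(\iota)/C_*$. The accepted point has density $p(\iota_1)p(\iota_2)/p(\iota)$, which is the conditional density of $X_u$.

By \eqref{eq:rho}, one trial has expected cost at most $C(1+c_k)w(\iota)$. Given $(x,y)$, the expected total cost is therefore at most $C(1+c_k)w(\iota)/r(\iota)$. Integrate this against the density $C_*r(\iota)\Gamma_{t-s}(y-x)$ of $X_t$ given $X_s=x$. The factor $r(\iota)$ cancels, and \eqref{eq:int} gives the bound $C(1+c_k)$.

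If $m\equiv0$, the queries use no samples from $\nu$. The factor $1+c_k$ is then absent from the cost of each transition and each bridge, which proves (iii).
\end{proof}

\begin{remark}
Let $f$ be measurable and suppose that $f(X_{t_1},\dots,X_{t_n})$ has finite variance $V$. Averaging $\lceil V/\epsilon^2\rceil$ independent runs (at least one) estimates its expectation without bias and with root-mean-square error at most $\epsilon$. The expected cost is $O(\epsilon^{-2})$, with no logarithmic factor and no regularity assumption on $f$.
\end{remark}

\begin{remark}
The simulation is exact in law. It does not compute the solution driven by a prescribed Brownian path, which is the task considered in \cite{LRS}. The constants are large, and the expected number $C_*$ of rejection trials already grows exponentially with $d$. We have not implemented the algorithm and make no claim about its practical efficiency.
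\end{remark}

\section{Illustrations}\label{sec:Ill}

\subsection{Interaction kernels and rank-based drifts}

Theorem \ref{TH:MAIN} applies directly to the viscous Burgers equation, for which $B(x,y)=\ind_{\{y\le x\}}$. It also applies to the neuronal model of \cite{FPZ} when the spatial connectivity is constant. A linear term $\alpha X_t$, with $\alpha\in\RR$, may be added to the drift, because $e^{-\alpha t}X_t$ then solves an equation satisfying (H.\ref{H3}) on $[0,T]$, with constants depending on $\alpha$ and $T$. We do not treat other unbounded coefficients.

The drift may also be a nonlinear function of integrals against the law.

\begin{proposition}\label{prop:Fourier}
Let $b(t,x,\mu)=F(t,x,\int k(t,x,y)\,\mu(\dd y))$, where $k$ is measurable with values in the unit ball of $\RR^l$. Suppose that, for $u$ in this ball,
\[
F(t,x,u)=\operatorname{Re}\int f(t,x,\xi)\,e^{\ii\xi\cdot u}\,\varpi(\dd\xi),
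\]
with $f$ bounded and measurable, and with a probability measure $\varpi$ that has a finite second moment. Then $b$ has a kernel representation, for a suitable $K$. It can be implemented by sampling $\varpi$ and evaluating $f$ and $k$.
\end{proposition}

\begin{proof}
Draw $\xi$ from $\varpi$, and put $\lambda=1+|\xi|^2$ and $\varsigma=(1+|\xi|^2/\lambda^2)^{1/2}$. Draw a Poisson variable $m$ with mean $\lambda\varsigma$, and let $\theta=(\xi,m)$. Define
\[
B_\theta(t,x,y)=\operatorname{Re}\bigg[f(t,x,\xi)\,e^{\lambda(\varsigma-1)}\prod_{j=1}^m\frac{1+\ii\,\xi\cdot k(t,x,y_j)/\lambda}{\varsigma}\bigg].
\]
Each factor of the product has modulus at most one, and $\lambda(\varsigma-1)\le1/2$. So $B_\theta$ is bounded. Given $\xi$, and with independent $y_j$ of law $\mu$, the expression in brackets has mean $f\exp(\ii\xi\cdot\int k\,\dd\mu)$. Finally, $\EE m\le\sqrt2\int(1+|\xi|^2)\,\varpi(\dd\xi)<\infty$.
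\end{proof}

With $k(x,y)=\ind_{\{y\le x\}}$ and a Fourier series, this covers the rank-based drifts $F(\mu((-\infty,x]))$ for smooth $F$.

\subsection{Two obstructions}

The diffusion coefficient in \cite{LRS} may vanish away from the discontinuity, and the drift there is only assumed to be Lipschitz continuous in the measure. Theorem \ref{TH:MAIN} extends to neither of these situations. The proofs use standard arguments from information-based complexity and sequential statistics.

\begin{proposition}
Let $d=1$, $\sigma(x)=(1-|x|)^+$ and $X_0=2$. No algorithm which almost surely uses finitely many point values of $b$ can sample $X_1$ exactly for all bounded Lipschitz drifts $b=b(x)$.
\end{proposition}

\begin{proof}
For $b\equiv1$, we have $X_1=3$. Choose $n$ such that, for this drift, the algorithm makes at most $n$ evaluations with probability at least $3/4$. Among $4n$ disjoint open subintervals of $(2,3)$, there is one which it avoids with probability at least $1/2$. Add to $b$ a non-negative, non-zero Lipschitz function supported in that interval. The algorithm still returns $3$ with probability at least $1/2$, although now $X_1>3$.
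\end{proof}

\begin{proposition}
Let $d=2$, $\sigma=I$ and $b(x,\mu)=\big(0,\,|\int\sin(y_1)\,\mu(\dd y)|\big)$. No algorithm which accesses $\mu_0$ only through independent samples can sample $X_1$ exactly with an expected number of samples that is bounded uniformly in $\mu_0$.
\end{proposition}

\begin{proof}
For $|u|\le1/2$, let $X_0=(\xi\pi/2,0)$, where $\xi=\pm1$ with probabilities $(1\pm u)/2$. Then $\int\sin(y_1)\,\mu_t(\dd y)=ue^{-t/2}$. The second coordinate of $X_1$ is therefore normal with variance one and mean $c|u|$, where $c=2(1-e^{-1/2})$. The probability $f(u)$ that it is positive is not differentiable at $u=0$.

Suppose that an exact algorithm draws $\xi_1,\dots,\xi_N$, with $\EE_uN\le M$ for all $|u|\le1/2$. Let $E_n$ be the event that $N\le n$ and the second coordinate of the output is positive. Then
\[
f_n(u):=\PP_u(E_n)=\EE_0\Big[\ind_{E_n}\prod_{j\le N}(1+u\xi_j)\Big]
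\]
is a polynomial, and $f_n\to f$ pointwise. We have $f_n''(u)=\EE_u[\ind_{E_n}(L^2-J)]$, where
\[
L=\sum_{j\le N}\frac{\xi_j}{1+u\xi_j},\qquad J=\sum_{j\le N}\frac1{(1+u\xi_j)^2}.
\]
The summands of $L$ are centred under $\PP_u$, so Wald's identities give $\EE_uL^2=\EE_uJ\le4M$. Hence $|f_n''|\le8M$, and $f$ has a Lipschitz derivative. This is a contradiction.
\end{proof}

The same proof shows that, under a uniform bound on the expected cost, the law of the solution must have a Lipschitz derivative along two-point mixtures of initial laws. This corresponds to the two derivatives of $F$ required in Proposition \ref{prop:Fourier}.

\appendix
\section{Auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:par}]
For $h=t-s\le1$, Lemma \ref{lem:gauss} and (H.\ref{H1}) give
\[
|Z|\le C_1\Gamma_h(y-x),\qquad|H|\le Ch^{\beta-1}\Gamma_h(y-x).
\]
The semigroup property of $\Gamma$ then yields $|Z\otimes H^{\otimes n}|\le C_1(Ch^\beta)^n\Gamma_h(y-x)$. For small $\delta_1$, the series converges and satisfies the two upper bounds in \eqref{eq:par}.

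Each term is continuous in $y$. Indeed, $Z$ and $H$ are continuous in $y$, so dominated convergence applies when the last time integral is restricted to $(s,t-\eta)$. The rest of that integral is $O(\eta^\beta)$, uniformly in $y$. Hence $p$ is continuous in $y$.

Let $X$ solve the martingale problem with $X_s=x$, and let $f$ be bounded and Lipschitz continuous. For $u<t$, put $g(u,z)=\int Z(u,z;t,y)f(y)\,\dd y$. Away from $u=t$, this function is Lipschitz continuous in $u$ and smooth in $z$, and for almost every $u$,
\[
\big(\partial_u+\tfrac12\bar a:\nabla^2+\bar b\cdot\nabla\big)g(u,z)=\int H(u,z;t,y)f(y)\,\dd y .
\]
Replacing $\bar a(\cdot,y)$ by $\bar a(\cdot,z)$ in $Z(u,z;t,y)$ changes it by at most $C(t-u)^\beta\Gamma_{t-u}(y-z)$. This follows from \eqref{eq:gauss} and the identity $\partial_\Sigma\varphi_\Sigma=\frac12\nabla^2\varphi_\Sigma$. Hence $g(u,\cdot)\to f$ uniformly as $u\uparrow t$. It\^o's formula gives
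\[
\EE f(X_t)=\int Z(s,x;t,y)f(y)\,\dd y+\int_s^t\EE\int H(u,X_u;t,y)f(y)\,\dd y\,\dd u .
\]
Thus the transition function $P$ satisfies $P=Z+P\otimes H$, as an identity between finite measures. We iterate this identity. The remainder $P\otimes H^{\otimes n}$ has total variation at most $(Ch^\beta)^n$, which tends to zero for small $\delta_1$. So $p(s,x;t,\cdot)$ is a density of $X_t$, and it is non-negative everywhere by continuity.

The Markov property gives the Chapman--Kolmogorov equation for almost every $y$. Both sides are continuous in $y$, by \eqref{eq:par} and dominated convergence, so it holds everywhere.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKH} P.~Andersson and A.~Kohatsu-Higa, Unbiased simulation of stochastic differential equations using parametrix expansions, \emph{Bernoulli} 23 (2017).
\bibitem{BKH} V.~Bally and A.~Kohatsu-Higa, A probabilistic interpretation of the parametrix method, \emph{Ann. Appl. Probab.} 25 (2015).
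\bibitem{BPRF} A.~Beskos, O.~Papaspiliopoulos, G.~O.~Roberts and P.~Fearnhead, Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes, \emph{J. R. Stat. Soc. B} 68 (2006).
\bibitem{BR} A.~Beskos and G.~O.~Roberts, Exact simulation of diffusions, \emph{Ann. Appl. Probab.} 15 (2005).
\bibitem{BZ} J.~Blanchet and F.~Zhang, Exact simulation for multivariate It\^o diffusions, \emph{Adv. Appl. Probab.} 52 (2020).
\bibitem{BT} M.~Bossy and D.~Talay, A stochastic particle method for the McKean--Vlasov and the Burgers equation, \emph{Math. Comp.} 66 (1997).
\bibitem{CIP} L.~M.~Chaparro Jaquez, E.~Issoglio and J.~Palczewski, An Euler scheme for McKean SDEs with Besov drift: convergence rate and implementation, arXiv:2603.02793.
\bibitem{CF} P.-E.~Chaudru de Raynal and N.~Frikha, Well-posedness for some non-linear SDEs and related PDE on the Wasserstein space, \emph{J. Math. Pures Appl.} 159 (2022).
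\bibitem{DGL} K.~Dareiotis, M.~Gerencs\'er and K.~L\^e, Quantifying a convergence theorem of Gy\"ongy and Krylov, \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{DMR} D.~Dereudre, S.~Mazzonetto and S.~Roelly, Exact simulation of Brownian diffusions with drift admitting jumps, \emph{SIAM J. Sci. Comput.} 39 (2017).
\bibitem{EM} P.~\'Etor\'e and M.~Martinez, Exact simulation for solutions of one-dimensional stochastic differential equations with discontinuous drift, \emph{ESAIM Probab. Stat.} 18 (2014).
\bibitem{FPZ} F.~Flandoli, E.~Priola and G.~Zanco, A mean-field model with discontinuous coefficients for neurons with spatial interaction, \emph{Discrete Contin. Dyn. Syst.} 39 (2019).
\bibitem{Fr} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.
\bibitem{HT} A.-L.~Haji-Ali and R.~Tempone, Multilevel and multi-index Monte Carlo methods for the McKean--Vlasov equation, \emph{Stat. Comput.} 28 (2018).
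\bibitem{HRZ} Z.~Hao, M.~R\"ockner and X.~Zhang, Strong convergence of propagation of chaos for McKean--Vlasov SDEs with singular interactions, arXiv:2204.07952.
\bibitem{HTT} P.~Henry-Labord\`ere, X.~Tan and N.~Touzi, Unbiased simulation of stochastic differential equations, \emph{Ann. Appl. Probab.} 27 (2017).
\bibitem{Hub} M.~Huber, Nearly optimal Bernoulli factories for linear functions, \emph{Combin. Probab. Comput.} 25 (2016).
\bibitem{HKN} M.~Hutzenthaler, T.~Kruse and T.~A.~Nguyen, Multilevel Picard approximations for McKean--Vlasov stochastic differential equations, \emph{J. Math. Anal. Appl.} 507 (2022).
\bibitem{KO} M.~S.~Keane and G.~L.~O'Brien, A Bernoulli factory, \emph{ACM Trans. Model. Comput. Simul.} 4 (1994).
\bibitem{LRS} G.~Leobacher, C.~Reisinger and W.~Stockinger, Well-posedness and numerical schemes for one-dimensional McKean--Vlasov equations and interacting particle systems with discontinuous drift, arXiv:2006.14892.
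\bibitem{McK} H.~P.~McKean, A class of Markov processes associated with nonlinear parabolic equations, \emph{Proc. Natl. Acad. Sci. USA} 56 (1966).
\bibitem{MPZ} S.~Menozzi, A.~Pesce and X.~Zhang, Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift, \emph{J. Differential Equations} 272 (2021).
\bibitem{MRY} T.~M\"uller-Gronbach, C.~Rauh\"ogger and L.~Yaroslavtseva, On the performance of the Euler--Maruyama scheme for multidimensional SDEs with discontinuous drift coefficient, arXiv:2504.01630.
\bibitem{NP} \c{S}.~Nacu and Y.~Peres, Fast simulation of new coins from old, \emph{Ann. Appl. Probab.} 15 (2005).
\bibitem{RG} C.-H.~Rhee and P.~W.~Glynn, Unbiased estimation with square root convergence for SDE models, \emph{Oper. Res.} 63 (2015).
\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
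\bibitem{Wild} E.~Wild, On Boltzmann's equation in the kinetic theory of gases, \emph{Proc. Cambridge Philos. Soc.} 47 (1951).
\bibitem{Zh} X.~Zhang, A discretized version of Krylov's estimate and its applications, arXiv:1909.09976.
\end{thebibliography}

\end{document}
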